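\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\boldsymbol{R}}
\newcommand{\Z}{\boldsymbol{Z}}
\newcommand{\M}{\mathcal M}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\title[Flat M\"obius strips and their aspect ratio]
{Real-analytic flat M\"obius strips of given isotopy type in $\R^3$\\
and the optimal bound for their aspect ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A M\"obius strip whose centerline has bridge number $b$ is isotopic to a
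real-analytic one made from a $1\times\lambda$ rectangle, for every
$\lambda>(2b-1)\sqrt3+2$. This constant is optimal for every $b$.
Conversely, $\lambda>0.91\,b$ is always necessary.
\end{abstract}
\maketitle

\section*{Introduction}
For $\lambda>0$, consider the flat surface
$$
\mathbb M_\lambda:=\bigl(\R\times[-\tfrac12,\tfrac12]\bigr)\big/\,
(x,y)\sim(x+\lambda,-y).
$$
A $C^\infty$ isometric embedding $f:\mathbb M_\lambda\to\R^3$ is called a
{\it paper strip} of {\it aspect ratio} $\lambda$. Its centerline $y=0$ is a
geodesic, so $f$ is a rectifying M\"obius developable in the sense of
Kurono and Umehara \cite{KU}. The isotopy type $\M$ of a M\"obius strip is
determined by the knot type of its centerline and by its {\it twisting number},
which is half the linking number of the centerline and the boundary
(cf.\ \cite{KU}). We write $b(\M)$ for the bridge number of the centerline,
and $\lambda(\M)$ for the infimum of the aspect ratios of paper strips of
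type $\M$.

Kurono and Umehara \cite[Theorem B]{KU} showed that every isotopy type
contains a real-analytic rectifying M\"obius developable. Their strips are
thin neighborhoods of a curve, with no control of the aspect ratio.
We obtain the best possible control in terms of the bridge number. Set
$$
\Lambda_b:=(2b-1)\sqrt3+2 .
$$

\begin{thmA}
Let $\M$ be an isotopy type of M\"obius strips with $b(\M)=b$. For every
$\lambda>\Lambda_b$, there is a real-analytic isometric embedding
$\mathbb M_\lambda\to\R^3$ of type $\M$.
\end{thmA}

Neither the crossing number nor the twisting number enters this bound.
Let $T_{2,n}$ denote the $(2,n)$-torus knot.

\begin{thmB}
The constant $\Lambda_b$ is optimal for every $b\ge1$. More precisely, for odd
$n\ge3$ choose a type $\M_n$ as follows. If $b=1$, it is unknotted with twisting
number $\pm n/2$. If $b\ge2$, its centerline is the connected sum of $b-1$
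copies of $T_{2,n}$, and its twisting number is arbitrary. Then $b(\M_n)=b$ and
$$
\lim_{n\to\infty}\lambda(\M_n)=\Lambda_b .
$$
\end{thmB}

Up to a constant factor, Theorem A is also optimal for each individual type:

\begin{thmC}
Every isotopy type $\M$ satisfies
$$
\lambda(\M)\ge\frac{3\pi}{2\pi+4}\,b(\M)>0.91\,b(\M).
$$
\end{thmC}

Thus a family of isotopy types can be made from a single rectangle if and only
if its bridge numbers are bounded. We do not claim that the constant in
Theorem C is sharp.

The existence of flat M\"obius strips has also been studied by
Wunderlich \cite{W}, Chicone--Kalton \cite{CK}, R\o gen \cite{R} and
Naokawa \cite{N}. Concerning the aspect ratio, let $\lambda_n$ be the infimum
for unknotted paper bands with $n$ half-twists (annuli if $n$ is even).
Schwartz \cite{S} proved the conjecture $\lambda_1=\sqrt3$ of Halpern and
Weaver \cite{HW}. Hennessey \cite{H} discovered that $\lambda_n<8$ for all $n$,
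and left open the value of $\limsup\lambda_n$. For odd $n$, the best previous
uniform bound was $3\sqrt3=5.19\ldots$, found by Neinhaus and written up by
Denne and Patterson \cite{DP}. Neinhaus and Schwartz conjectured that it is
optimal \cite[\S3.4]{S}. The case $b=1$ of our theorems disproves this
conjecture and, with Remark \ref{rmk:annuli}, answers Hennessey's question:
$$
\sup_n\lambda_n=\lim_{n\to\infty,\ n\ \mathrm{odd}}\lambda_n
=2+\sqrt3=3.73\ldots .
$$

For knotted centerlines, the earlier bounds come from folded ribbons. They do
not prescribe the twisting, and they give only $C^\infty$ bands. Yoo \cite{Y}
obtained twice the crossing number as a general bound. The uniform bounds
$13.86$ for $T_{2,n}$ and $17.59$ for twist knots are in \cite{DP}, and
$31.76$ for three-strand pretzel knots is in \cite{D}. For comparison,
$\Lambda_2<7.2$ and $\Lambda_3<10.7$. We know of no earlier proof that
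$\lambda(\M)$ is unbounded.

Our construction builds on Hennessey's idea of escaping from a tight coil
by a thin accordion. We replace his parallel creases by two fans, and use them
to join the overpasses and underpasses of a bridge diagram. Theorem B rests on
a compactness argument and on Jones' estimate \cite{J} of the bridge number.
Theorem C follows from an average over height functions, in the spirit of
Milnor \cite{M}.

\section{Preliminaries}

Let $f$ be a paper strip, lifted to $\R\times[-\frac12,\frac12]$. We set
$$
\gamma(s):=f(s,0),\qquad T:=f_x(s,0),\qquad B:=f_y(s,0),\qquad N:=B\times T .
$$
The strip is foliated by pairwise disjoint line segments running from edge to
edge (see \cite[\S2.1]{S}), called {\it rulings}. Hence there is a
function $\mu(s)$ such that
\begin{equation}\label{eq:F}
F(s,y):=f(s+y\mu(s),y)=\gamma(s)+yD(s),\qquad D:=\mu T+B .
\end{equation}
Since the rulings are disjoint, $\mu$ is $2$-Lipschitz. Since $\gamma$ is a
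geodesic and $D$ lies in the kernel of the second fundamental form, we have
\begin{equation}\label{eq:frame}
\gamma'=T,\qquad T'=\kappa N,\qquad N'=-\kappa T+\kappa\mu B,\qquad
B'=-\kappa\mu N
\end{equation}
for a smooth function $\kappa$. Thus the frame rotates with angular velocity
$\kappa D$, and
\begin{equation}\label{eq:Fs}
D'=\mu'T,\qquad F_s=(1+y\mu')T,\qquad |D|^2=1+\mu^2 .
\end{equation}
The functions $\kappa,\mu,D$ are {\it antiperiodic}, that is, they change sign
under $s\mapsto s+\lambda$. In particular, $\mu$ has a zero and
$|\mu|\le\lambda$.

\begin{definition}
A paper strip is called {\it regular} if $f,\kappa,\mu$ are real-analytic and
$|\mu'|<2$.
\end{definition}

As in \cite{KU}, we obtain analytic strips by Fourier approximation. We
approximate $(\kappa,\mu)$ rather than $\gamma$, so that no condition on the
inflection points is needed.

\begin{proposition}\label{prop:analytic}
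For every $\lambda'>\lambda(\M)$, there is a regular paper strip of type $\M$
and aspect ratio $\lambda'$.
\end{proposition}

\begin{proof}
Take a paper strip $f$ of type $\M$ and aspect ratio $\lambda<\lambda'$. For a
pair of continuous functions on $[0,\lambda]$, solve \eqref{eq:frame} with the
initial point and frame of $f$. Let $\Phi$ assign to this pair the point and
frame at $s=\lambda$. Then $\Phi$ is a smooth map into the group of Euclidean
motions. At the pair $(\kappa,\mu)$ belonging to $f$, its derivative in the
direction $(\dot\kappa,\dot\mu)$ is the infinitesimal motion
$$
P\longmapsto\int_0^\lambda(\dot\kappa D+\kappa\dot\mu T)\times(P-\gamma)\,ds .
$$

We claim that this derivative is surjective. A linear form on infinitesimal
motions takes the value $V\cdot(p+q\times Q)$ on $P\mapsto V\times(P-Q)$, for
some $p,q\in\R^3$. If it annihilates the image, then $U:=p+q\times\gamma$ is
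perpendicular to $D$ and $\kappa T$. On an interval where $\kappa\neq0$, we get
$U=hN$ for a function $h$, and
$$
-\kappa h=U'\cdot T=(q\times T)\cdot T=0 .
$$
So $U=0$ and $q\times T=0$ there. As $T$ is not constant on this interval,
$q=p=0$. This proves the claim.

Antiperiodic trigonometric polynomials are dense in $L^2[0,\lambda]$. Hence
there are six pairs $v_1,\dots,v_6$ of them for which
$(a_i)\mapsto\Phi((\kappa,\mu)+\sum a_iv_i)$ is a local diffeomorphism at $0$.
The Fej\'er means of $\kappa$ and $\mu$ are antiperiodic and converge
uniformly, and those of $\mu$ are $2$-Lipschitz. By Brouwer degree, we can add
to them combinations of the $v_i$, with coefficients tending to $0$, so that
the resulting pairs satisfy
$$
\Phi(\kappa_j,\mu_j)=\Phi(\kappa,\mu),\qquad |\mu_j'|\le2+o(1).
$$
The corresponding solutions of \eqref{eq:frame} are real-analytic. By
uniqueness, $\gamma_j,T_j$ are periodic and $N_j,B_j$ are antiperiodic.

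Now restrict to $|y|\le\lambda/(2\lambda')$. For large $j$, the function
$1+y\mu_j'$ has a positive lower bound independent of $j$. So \eqref{eq:F}
defines a real-analytic map $f_j$ on the narrower M\"obius strip. By
\eqref{eq:Fs}, its partial derivatives at $(s+y\mu_j(s),y)$ are $T_j(s)$ and
$B_j(s)$. Thus $f_j$ is isometric and converges to $f$ in $C^1$. For large $j$
it is an embedding of type $\M$, and we rescale it by $\lambda'/\lambda$.
\end{proof}

In Section 3 we need the Jones polynomial $V_K$, normalized to be $1$ on the
unknot.

\begin{fact}[{Jones \cite[\S\S14--15]{J}}]\label{fact:jones}
If a link $K$ has a height function with $m$ local maxima, then
$|V_K(e^{2\pi i/k})|\le(2\cos(\pi/k))^{m-1}$ for every integer $k\ge3$.
\end{fact}

This follows from the plat formula for $V_K$ and the unitarity of the Jones
representations at these roots of unity.

\section{A short $C^\infty$ paper strip of a given isotopy type}

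We use coordinates $(X,Y,Z)$ in $\R^3$ and regard the direction $\mathbf e_Z$
as vertical. Consider a rectangle with finitely many disjoint {\it creases},
that is, segments which join its two long sides and miss its two ends. A
{\it folding map} is a continuous map $\phi$ from the rectangle to the
$XZ$-plane which is isometric between the creases and reverses orientation
across each of them. We smooth it by the pseudofolds of \cite{HW}.

\begin{lemma}\label{lem:smooth}
For small $\delta>0$, there is a $C^\infty$ isometric embedding
$\phi_\delta+Y_\delta\mathbf e_Y$ of the rectangle, with $\phi_\delta$ valued
in the $XZ$-plane, such that:
\begin{enumerate}
\item $|\phi_\delta-\phi|\le2\delta$, and $\phi_\delta=\phi$ outside the
$\delta$-neighborhoods of the creases;
\item $Y_\delta=O(\delta)$ vanishes at the initial end, increases strictly
across these neighborhoods, and is locally constant elsewhere.
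\end{enumerate}
\end{lemma}

\begin{proof}
Near a crease, let $u$ be the coordinate along it and $r$ the signed distance
from it. Then $\phi=P+u\mathbf a-|r|\mathbf c$ with $\mathbf a,\mathbf c$
orthonormal. Choose a smooth function $\theta$ with
$\theta(-r)=\pi-\theta(r)$, with $\theta=0$ for $r\le-\delta$, and with
$0<\theta<\pi$ for $|r|<\delta$. Replace $-|r|$ by
$-\delta+\int_{-\delta}^r\cos\theta$, and let $Y_\delta$ increase by
$\int_{-\delta}^r\sin\theta$. The new map is isometric and satisfies (1) and
(2). Each level set of $Y_\delta$ is a segment or a single flat piece, on which
the map is injective. So it is an embedding.
\end{proof}

Fix a small $\eta>0$. We prepare two kinds of blocks.

\medskip\noindent{\bf (The lifting block)}
The diagonal of $[0,\sqrt3]\times[0,1]$ from $O=(0,0)$ to $O'=(\sqrt3,1)$ has
length $2$. It makes an angle $\pi/3$ with the left end at $O$, and with the
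right end at $O'$. Divide each of these two angles into $2k$ equal sectors
$(k\ge2)$, and fold along the dividing rays. Place the diagonal on the
$Z$-axis, with $O$ at $Z=0$ and $O'$ at $Z=2$. Since each fan has an even number
of sectors, both ends land on the diagonal. In the coordinates $(X,Z)$,
$$
\phi(0,y)=(0,y),\qquad \phi(\sqrt3,y)=(0,1+y).
$$
The image lies in $|X|\le2\sin(\pi/6k)$. On the subrectangle
$\eta\le y\le1-\eta$ the creases are disjoint and miss the ends. The surface
given by Lemma \ref{lem:smooth} is called the {\it lifting block}.

The creases and the diagonal, directed upward, make angles at most $\pi/3$ with
$\partial_y$. Their images make angles at most $\pi/6k$ with $\mathbf e_Z$.
Hence $B\cdot\mathbf e_Z>0$ on this block. So the linear homotopy from $B$ to
$\mathbf e_Z$ is nowhere tangent to the centerline, and the centerline is
nowhere vertical. By Lemma \ref{lem:smooth}(2), we conclude:
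\begin{equation}\label{eq:vertical}
\parbox{0.82\textwidth}{The centerline of a lifting block projects to an
embedded arc in the $XY$-plane, and its framing is homotopic, relative to the
ends, to the vertical framing.}
\end{equation}

\medskip\noindent{\bf (The reversing block)}
Fold $[0,2]\times[0,1]$ along the segments from $(1,1)$ to $(0,0)$ and to
$(2,0)$. On the three triangles, from left to right, the folding map is
$$
(X,Z)=(x,y),\qquad (y,x),\qquad (2-x,2-y).
$$
In particular, $\phi(0,y)=(0,y)$ and $\phi(2,y)=(0,2-y)$. Restricting to
$\eta\le y\le1-\eta$ and applying Lemma \ref{lem:smooth}, we get the
{\it reversing block}. Apart from its ends, it lies in $X>0$.

\medskip
Each block joins a vertical segment with $Z\in[\eta,1-\eta]$ to a vertical
segment with $Z\in[1+\eta,2-\eta]$. Only the reversing block exchanges the upper
and lower edges.

\begin{theorem}\label{thm:smooth}
If $b(\M)=b$, then $\lambda(\M)\le\Lambda_b$.
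\end{theorem}

\begin{proof}
Take a bridge diagram of the centerline in the $XY$-plane. It is divided by
$2b$ vertices into simple arcs, alternately {\it lower} and {\it upper}, and at
every crossing an upper arc passes over a lower arc. Choose the point at
infinity in a face adjacent to a vertex. We may then assume that this vertex is
the origin and that the rest of the diagram lies in $X<0$. Shrink the diagram
until its length is less than $\eta$.

Put a reversing block at the origin, reflected in $Y=0$ if this is needed to
match the two arcs arriving there. Put a horizontal translate of the lifting
block at each of the other $2b-1$ vertices. Take $k$ large and then $\delta$
small. A lifting block projects into an arbitrarily small rectangle, and its
ends project to opposite sides of this rectangle. We can therefore modify the
arcs near the vertices so that they avoid these rectangles, acquire no new
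crossings, and continue the projected centerlines of the blocks in a $C^\infty$
manner. Their total length can be kept below $2\eta$.

Over each lower arc erect the vertical cylinder $\eta\le Z\le1-\eta$. Over each
upper arc erect the vertical cylinder $1+\eta\le Z\le2-\eta$. The cylinders are
pairwise disjoint, and they meet the blocks only along the common ends. The
union of cylinders and blocks is an embedded flat $C^\infty$ band of constant
width $1-2\eta$ about a closed geodesic. It is a M\"obius strip, since there is
exactly one reversing block. Its centerline has the required knot type, and its
aspect ratio is at most
$$
\frac{(2b-1)\sqrt3+2+2\eta}{1-2\eta}.
$$

It remains to adjust the twisting number. By \eqref{eq:vertical}, it is the
writhe of the diagram plus a contribution of the reversing block, which by
continuity does not depend on $\delta$ and $\eta$. At a vertex other than the
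origin, insert in the diagram a small curl whose loop contains that vertex.
The new crossing is between the adjacent lower and upper arcs, and its sign can
be chosen freely. This gives a bridge diagram of the same knot with the same
$b$, and changes the writhe by $\pm1$. Repeating this before shrinking the
diagram, we obtain any twisting number. Finally, let $\eta\to0$.
\end{proof}

\begin{remark}\label{rmk:annuli}
Using lifting blocks at all $2b$ vertices, we get $C^\infty$ paper annuli with
any framing and with aspect ratio arbitrarily close to $2\sqrt3\,b$. In
particular, $\lambda_n\le2\sqrt3$ for even $n$.
\end{remark}

\begin{proof}[Proof of Theorem A]
Combine Theorem \ref{thm:smooth} and Proposition \ref{prop:analytic}.
\end{proof}

\section{Proof of Theorem B}

The equality $b(\M_n)=b$ follows from Schubert's additivity theorem
\cite{Sc}. Let $\lambda>\liminf\lambda(\M_n)$. By Theorem \ref{thm:smooth}, it
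suffices to show that $\lambda\ge\Lambda_b$.

By Proposition \ref{prop:analytic}, infinitely many $\M_n$ contain a regular
paper strip $f_n$ of aspect ratio $\lambda$. After translations and passage to
a subsequence, $f_n,\gamma_n,\mu_n,D_n$ converge uniformly. In this section,
$f,\gamma,\mu,D$ denote the limits. The map $f$ is $1$-Lipschitz, the functions
$s\pm\mu(s)/2$ are nondecreasing, and
$$
f(s+y\mu(s),y)=\gamma(s)+yD(s),\qquad |D|^2=1+\mu^2 .
$$
Let $S(s):=\{\gamma(s)+yD(s)\,;\,|y|\le\frac12\}$, and let $L(s)$ be the line
containing this segment. We shall see that the complexity of $\M_n$ forces
$S(s)$ to slide repeatedly along its own line, and then estimate the length
which these slides consume.

\medskip\noindent{\bf (Staircases and templates)}
A plane is {\it admissible} over a compact interval $J$ if it meets each
$S(s)$, $s\in J$, transversally at an interior point. This is an open condition
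on the plane and on $J$. A {\it staircase} consists of a subdivision of
$\R/\lambda\Z$ at finitely many times $t_i$, together with a plane $\Pi_i$
admissible over each $[t_i,t_{i+1}]$.

For large $n$, a staircase defines a knot $\Gamma_n$ on the strip $f_n$. Its
$i$-th {\it tread} is the arc in which $\Pi_i$ meets the rulings with
$t_i\le s\le t_{i+1}$. Its $i$-th {\it riser} is the part of the ruling at
$t_i$ between $\Pi_{i-1}$ and $\Pi_i$. The knot $\Gamma_n$ is isotopic to the
centerline, and the treads have length bounded independently of $n$. The
risers converge to {\it limit risers}, which lie on the {\it riser lines}
$L(t_i)$. A {\it double staircase} is defined in the same way on
$\R/2\lambda\Z$, with the requirement that $\Gamma_n$ be simple for large $n$.

A staircase is {\it generic} if each riser line meets the planes $\Pi_i$
transversally at distinct points, and distinct riser lines meet each plane at
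distinct points. This can be achieved by an arbitrarily small perturbation of
the planes.

A {\it template} $G$ consists of finitely many disjoint prisms, called
{\it boxes}, and a tangle in their complement which has equally many endpoints
on the top and on the bottom of each box. Inserting a braid in each box gives a
link $G(\beta)$.

\begin{lemma}\label{lem:template}
Fix a generic staircase or double staircase. Along a subsequence, $\Gamma_n$ is
isotopic to $G(\beta_n)$ for a fixed template $G$ with the following
properties.
\begin{enumerate}
\item The axis of each box lies on a line shared by at least two limit risers.
\item The knot $G(\beta_n)$ passes through the boxes in the same cyclic order,
and in the same directions, as the limit risers pass through their axes.
\end{enumerate}
\end{lemma}

\begin{proof}
For each plane $\Pi_i$ and each riser line $L$, take a small prism $Q$ centered
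at $\Pi_i\cap L$, with axis on $L$ and with square base parallel to $\Pi_i$. By
genericity, we can take these prisms pairwise disjoint, each missing all the
other planes and riser lines.

Let $\mathcal P$ be the family of the planes $\Pi_i$ and the planes of the
lateral faces of the prisms. Translate its members independently, by amounts
much smaller than the prisms. Let $\chi_n$ count the intersections of the treads
with members of $\mathcal P$ other than their own planes. The number of
intersections of an arc with a plane, integrated over the translates of the
plane, is at most the length of the arc. So the integral of $\chi_n$ over all
these translations is bounded independently of $n$. By Fatou's lemma and Sard's
theorem, we can fix the translations so that, along a subsequence, the
intersections are transversal and bounded in number.

The other members of $\mathcal P$ cut $\Pi_i$ into convex cells. For large $n$,
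the risers meet $\Pi_i$ only inside the prisms. Thus an open cell outside the
prisms meets $\Gamma_n$ only in a bounded number of disjoint subarcs of the
$i$-th tread, which end on the boundary of the cell. An isotopy of the cell
fixing its boundary turns each of them into a polygonal arc with at most two
edges. This does not change the knot type.

Next consider a prism $Q$ centered on $\Pi_i$. The set $\Gamma_n\cap Q$
consists of a bounded number of disjoint arcs in the disc $Q\cap\Pi_i$, and of
pieces of risers. The latter are transversal to the planes parallel to $\Pi_i$
and miss the lateral faces. Each of them either crosses $Q$ or joins the disc
to the top or the bottom. By a level-preserving isotopy, make them parallel to
the axis in the middle third of $Q$. There is an isotopy of the disc, fixing its
boundary, which turns each arc in it into a polygonal arc with at most two
edges; here the points where the risers meet the disc are allowed to move.
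Apply this isotopy in full at every level of the middle third, and damp it to
the identity toward the top and the bottom. Then the middle third contains a
polygonal tangle with a bounded number of edges, and each outer third contains a
braid.

We take the outer thirds as boxes. Outside them the knot is now polygonal, with
a bounded number of edges. Such tangles form a semialgebraic set, which has
finitely many path components. A motion of the endpoints on a box can be
absorbed in its braid. Hence, along a subsequence, the outside tangle and the
order in which its arcs are traversed can be taken independent of $n$.
Property (2) holds by construction. Discarding the boxes with at most one
strand, we get (1).
\end{proof}

\medskip\noindent{\bf (The runs)}
Fix a small $\epsilon>0$. We now choose a particular staircase. A maximal
nondegenerate interval on which $L(s)$ is constant is called {\it stationary}.
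Its length is less than $\lambda$, since $D$ is antiperiodic and nowhere zero.
Take a subdivision of $\R/\lambda\Z$ of mesh at most $1/10$. Replace each of its
points that is interior to a stationary interval by the two endpoints of that
interval. We call the resulting points {\it division times}. Each piece is now
either a stationary interval or of length at most $1/10$. Over a piece
$[u,u']$ which is not stationary, we use the plane through $\gamma(u)$
perpendicular to $D(u)$. It is admissible because $\gamma$ is $1$-Lipschitz and
$D$ is $2$-Lipschitz.

Over a stationary piece $[u,u']$ with line $L$, write $S(s)=[z_-(s),z_+(s)]$ in
a length coordinate on $L$. We use planes perpendicular to $L$, at a level $z$
which changes by the following rule: whenever an end of $S(s)$, $s<u'$, comes
within distance $\epsilon$ of $z$, the level jumps by $\epsilon$ away from that
end. There are finitely many jumps, and each gives a riser on $L$.

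The initial level is chosen as follows. If the intervals
$[z_-(s)+2\epsilon,z_+(s)-2\epsilon]$, $u\le s\le u'$, have a common point, we
start there, and no jump occurs. Otherwise there is a first time $u''$ such that
their intersection over $[u,u'']$ is a single point $z$, and we start at this
point. Then no jump occurs in $[u,u'']$, and each of the equalities
$z_+(s)=z+2\epsilon$ and $z_-(s)=z-2\epsilon$ holds somewhere in $[u,u'']$.

A {\it run} is a maximal sequence of consecutive jumps in the same direction
within one stationary piece. Let $d$ be its unit direction vector, and let
$a,e\in L$ be the points where it starts and ends. We speak of front and rear
ends with respect to $d$. There are times $s<t$ in the piece such that the front
end of $S(s)$ is $a+2\epsilon d$ and the rear end of $S(t)$ is $e-2\epsilon d$.
Indeed, $t$ is the time of the last jump of the run. The time $s$ is that of the
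last jump of the preceding run in the piece, or is supplied by the choice of the
initial level. The intervals $[s,t]$ of different runs have disjoint interiors.

In every neighborhood of a division time, $L(s)$ takes uncountably many values.
We move the division times slightly, so that their lines differ from each other
and from the countably many lines of stationary intervals. We then perturb the
planes to make the staircase generic, moving the levels by less than
$\epsilon/2$, and we redefine $a,e$ accordingly. Now a line shared by two limit
risers carries only risers belonging to runs. If $A,A^*$ are the rear and front
ends of $S(s)$, and $E^*,E$ are the rear and front ends of $S(t)$, then
\begin{equation}\label{eq:ends}
|A^*-a|\le3\epsilon,\qquad |E^*-e|\le3\epsilon .
\end{equation}

Number the runs cyclically. By genericity, $e_i=a_{i+1}$ only at a reversal
inside a stationary piece. A {\it height assignment} $h$ is a choice of a
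nonconstant affine function on each line carrying a run, such that
$h(e_i)\ne h(a_{i+1})$ whenever $e_i\neq a_{i+1}$. Let $\nu(h)$ be the number of
local extrema of the cyclic sequence
\begin{equation}\label{eq:sequence}
h(a_1),\ h(e_1),\ h(a_2),\ h(e_2),\ \dots,
\end{equation}
where a point $e_i=a_{i+1}$ is listed only once. The functions on different
lines need not be restrictions of one affine function on $\R^3$.

\begin{lemma}\label{lem:count}
There is at least one run, and $\nu(h)\ge2b$ for every height assignment $h$.
\end{lemma}

\begin{proof}
Suppose that there is no run. Then the template of Lemma \ref{lem:template} has
no boxes, so infinitely many $\Gamma_n$ are isotopic. This is absurd if
$b\ge2$. If $b=1$, we replace each plane by two nearby planes, one on each
side, and each division time by two nearby times. This gives a double staircase
whose knot bounds a thin neighborhood of $\Gamma_n$ in the strip, and is
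therefore $T_{2,n}$ or its mirror image. We can choose it generic, with pairwise
distinct riser lines. Lemma \ref{lem:template} again gives a contradiction.

So there is a run, and hence $\nu(h)\ge2$. This settles $b=1$. Let $b\ge2$, and
take $G$ and $\beta_n$ as in Lemma \ref{lem:template}. We build a second
template $G'$ with the same boxes and the same pairing of endpoints. By an
orientation-preserving affine map, place a box with axis $\sigma$ upright, so
that each point of $\sigma$ has the height prescribed by $h$. Place different
boxes over disjoint regions of the horizontal plane. By
Lemma \ref{lem:template}(2), we can join the endpoints by disjoint arcs in such
a way that the height along $G'(\beta_n)$ passes monotonically from each term of
\eqref{eq:sequence} to the next. So $G'(\beta_n)$ has $\nu(h)/2$ maxima.

An ambient isotopy takes the boxes of $G$ to those of $G'$, and the complement
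of the boxes is simply connected. Thus $G$ is transformed into $G'$ by isotopies
and a fixed finite number of crossing changes outside the boxes. Smoothing one
of these crossings, in either way, gives another fixed template. Standing its
boxes upright, we see that all links obtained from it have height functions
with a bounded number of maxima. By Fact \ref{fact:jones}, their Jones
polynomials are bounded at $q:=e^{\pi i/n}$, uniformly in $n$ and in the braids.
The skein relation
$$
q^{-1}V_+-qV_-=(q^{1/2}-q^{-1/2})V_0
$$
shows that each of the crossing changes alters $|V(q)|$ by $O(1/n)$. Applying
Fact \ref{fact:jones} to $G'(\beta_n)$, we get
$$
|V_{\Gamma_n}(q)|\le2^{\nu(h)/2-1}+O(1/n).
$$
On the other hand, $q^n=-1$, so the formula for torus knots in \cite{J} gives
$$
|V_{T_{2,n}}(q)|=\left|\frac{1-q^3-q^{n+1}+q^{n+2}}{1-q^2}\right|=|1+q| .
$$
Since $V$ is multiplicative under connected sum, $|V_{\Gamma_n}(q)|$ tends to
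$2^{b-1}$. Hence $\nu(h)\ge2b$.
\end{proof}

\medskip\noindent{\bf (The length estimate)}
Below, the constants in $O(\epsilon)$ depend only on $\lambda$. An end $P$ of
$S(s)$ comes from a point on one of the two edges of
$\R\times[-\frac12,\frac12]$. We denote its first coordinate by
$x(P)=s\pm\mu(s)/2$. Set $r:=\sqrt{\mu^2+3/4}$. Then
\begin{equation}\label{eq:r}
r\ge\frac{\sqrt3}2,\qquad r-\frac{|\mu|}2\ge\frac34,
\end{equation}
the second inequality being equivalent to $(|\mu|-\frac12)^2\ge0$.

Suppose that ends $P$ of $S(s)$ and $Q$ of $S(t)$ come from opposite edges, and
that
$$
|P-Q|\ge|D(s)|+|D(t)|-6\epsilon,\qquad x(Q)-x(P)\ge-|D(s)| .
$$
Then
\begin{equation}\label{eq:diagonal}
x(Q)-x(P)\ge r(s)+r(t)-O(\epsilon).
\end{equation}
In fact, $f$ is $1$-Lipschitz, so $|x(Q)-x(P)|\ge\sqrt{|P-Q|^2-1}>|D(s)|$.
Hence $x(Q)-x(P)$ is positive. Moreover $|D|^2=r^2+\frac14$, so the triangle
inequality in the plane gives $(|D(s)|+|D(t)|)^2\ge(r(s)+r(t))^2+1$.

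During a run the direction of $D$ is constant, so $A^*$ and $E$ come from the
same edge and $x(E)\ge x(A^*)\ge x(A)-|D(s)|$. By \eqref{eq:ends}, we can apply
\eqref{eq:diagonal} to get
\begin{equation}\label{eq:run}
x(E)-x(A)\ge r(s)+r(t)-O(\epsilon).
\end{equation}
In particular, $t-s\ge\frac32-O(\epsilon)$ by \eqref{eq:r}, and there are at
most $\lambda$ runs.

Now consider the passage from the $i$-th run to the next. From here on, the
symbols $t,d,e,E,E^*$ refer to the $i$-th run, and $s,d',a,A,A^*$ refer to the
next one, so that $t\le s$. We set
$$
C_i:=x(A)-x(E)+r(t)+r(s),\qquad \rho_i:=\angle(D(t),D(s)).
$$
By \eqref{eq:run} and the antiperiodicity of $D$,
\begin{equation}\label{eq:sum}
\lambda\ge\sum C_i-O(\epsilon),\qquad \sum\rho_i\ge\pi .
\end{equation}
There are two cases. If $A$ and $E$ come from the same edge, then
\begin{equation}\label{eq:caseI}
\rho_i=\angle(d,-d'),\qquad C_i\ge\sqrt3+|A-E| .
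\end{equation}
Otherwise $2(s-t)=(x(A^*)-x(E))+(x(A)-x(E^*))$ is a sum of two lengths measured
along the edges, and \eqref{eq:r} yields
\begin{equation}\label{eq:caseII}
\rho_i=\angle(d,d'),\qquad
C_i\ge\frac32+\frac{|A^*-E|+|A-E^*|}2 .
\end{equation}

\begin{lemma}\label{lem:cost}
Set $\omega:=2-\sqrt3$. If $a\ne e$, then
$\Theta_i:=\angle(d,a-e)+\angle(a-e,d')$ satisfies
$$
C_i\ge\sqrt3+\frac{\omega}{\pi}(\Theta_i+\rho_i-\pi)-O(\epsilon).
$$
\end{lemma}

\begin{proof}
We use the elementary inequality $|P-Q|\ge|P|\,\angle(P,Q)/\pi$ for nonzero
vectors. Note that $E-e$ and $a-A$ have directions $d$ and $d'$, and lengths at
least $1-3\epsilon$.

Consider first the case \eqref{eq:caseI}. If $A=e$, then $|A-E|>2\omega$ and
the assertion is clear. Otherwise set $\alpha:=\angle(d,A-e)$, and let
$\zeta:=\angle(A-e,-d')$ be the angle of the triangle $eAa$ at $A$. Its other
two angles are $\angle(A-e,a-e)$ and $\angle(a-e,d')$. Hence
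$\Theta_i\le\alpha+\pi-\zeta$. Also $\rho_i\le\alpha+\zeta$, so
$\Theta_i+\rho_i-\pi\le2\alpha$. Since $|A-E|\ge\alpha/\pi-O(\epsilon)$ and
$2\omega<1$, the assertion follows.

In the case \eqref{eq:caseII}, apply the elementary inequality at $e$ and at
$a$. With \eqref{eq:ends}, this gives
$$
C_i\ge\frac32+\frac{\theta}2-O(\epsilon),\qquad
\theta:=\min(\Theta_i/\pi,1).
$$
The spherical triangle inequality gives $\rho_i\le\min(\Theta_i,2\pi-\Theta_i)$,
so $\Theta_i+\rho_i\le2\pi\theta$. It remains to see that
$\frac32+\frac\theta2\ge\sqrt3+\omega(2\theta-1)$ for $0\le\theta\le1$. This
holds at $\theta=0$, and is an equality at $\theta=1$.
\end{proof}

\begin{proof}[Proof of Theorem B]
We choose a height assignment at random. With probability $p:=\omega/\sqrt3$,
we use on all lines the function $P\mapsto v\cdot P$, where $v$ is uniformly
distributed on $S^2$. With probability $1-p$, we use on each line $L$ the
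function $c_L\pm z_L$. Here $z_L$ is a length coordinate on $L$, the signs are
independent and fair, and the $c_L$ are fixed constants so far apart that the
signs do not affect the order of the heights of runs on different lines.

Write $\nu(h)=\sum\nu_i(h)$, where $\nu_i$ counts the extrema of
\eqref{eq:sequence} at $e=e_i$ and $a=a_{i+1}$. Let $\bar\nu_i$ be its mean
value. We claim that
\begin{equation}\label{eq:claim}
C_i\ge\sqrt3\,\bar\nu_i+\frac\omega\pi\rho_i-O(\epsilon).
\end{equation}

If $a=e$, then $s=t$, $A=E$, $\rho_i=0$ and $\nu_i=1$, so \eqref{eq:caseI}
gives the claim.

If the two runs lie on different lines, then $\nu_i$ has mean $\Theta_i/\pi$
under the first choice and mean $1$ under the second. Thus
$\sqrt3\,\bar\nu_i=\sqrt3+\omega(\Theta_i-\pi)/\pi$, and the claim is
Lemma \ref{lem:cost}.

If the runs lie on the same line and $a\neq e$, then
$\nu_i=\Theta_i/\pi\in\{0,1,2\}$ for every $h$. For $\nu_i\le1$, the claim again
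follows from Lemma \ref{lem:cost}. For $\nu_i=2$, we have $d'=d$ and $a$ lies
behind $e$, so that
$$
|A-E|\ge|D(t)|+|D(s)|-6\epsilon .
$$
In the case \eqref{eq:caseI}, we get $\rho_i=\pi$ and
$C_i\ge\sqrt3+2-O(\epsilon)=2\sqrt3+\omega-O(\epsilon)$. In the case
\eqref{eq:caseII}, we have $\rho_i=0$ and $x(A)\ge x(E^*)\ge x(E)-|D(t)|$. So
\eqref{eq:diagonal} applies to $(P,Q)=(E,A)$ and gives
$C_i\ge2\sqrt3-O(\epsilon)$. This proves \eqref{eq:claim}.

By \eqref{eq:sum}, \eqref{eq:claim} and Lemma \ref{lem:count},
$$
\lambda\ge2b\sqrt3+\omega-O(\epsilon)=\Lambda_b-O(\epsilon).
$$
Since $\epsilon$ is arbitrary, $\lambda\ge\Lambda_b$.
\end{proof}

\section{Proof of Theorem C}

By Proposition \ref{prop:analytic}, it suffices to consider a regular paper
strip $f$ of type $\M$ and aspect ratio $\lambda$. We call $v\in S^2$
{\it generic} if $v\cdot T$ has only simple zeros and has no common zero with
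$v\cdot D$. By Sard's theorem, these vectors form an open set of full measure.
For such $v$, the analytic antiperiodic function $v\cdot D$ has finitely many
zeros in a period, and at least one.

\medskip\noindent{\bf (The resting curve)}
Let $[h_-(s),h_+(s)]$ be the range of the height $P\mapsto v\cdot P$ on the
ruling at $s$. Its length is $|v\cdot D(s)|$. By \eqref{eq:Fs}, between
consecutive zeros $s_k,s_{k+1}$ of $v\cdot T$, the functions $h_\pm$ are both
strictly increasing or both strictly decreasing. We define
$w_v(s)\in[h_-(s),h_+(s)]$ by requiring it to stay constant unless it is pushed
by an endpoint. That is, for $s_k\le s\le t\le s_{k+1}$,
$$
w_v(t)=\max(w_v(s),h_-(t))\quad\text{or}\quad w_v(t)=\min(w_v(s),h_+(t))
$$
in the two respective cases. This is the play operator of hysteresis theory
\cite{KP}. Its value is forced at the zeros of $v\cdot D$, so $w_v$ is unique
and $\lambda$-periodic. Where $v\cdot D\neq0$, we define $y_v(s)$ and the
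{\it resting curve} $c_v$ by
\begin{equation}\label{eq:w}
w_v=v\cdot\gamma+y_v\,v\cdot D,\qquad c_v(s):=F(s,y_v(s)).
\end{equation}

\begin{lemma}\label{lem:play}
\begin{enumerate}
\item $w_v(s)$ is Lipschitz in $v$, uniformly in $s$. In particular, it extends
continuously to all $v\in S^2$.
\item There is $c_0>0$ such that, whenever $|v\cdot D(s)|<c_0(v\cdot T(s))^2$,
we have $w_v(s)=h_-(s)$ if $v\cdot T(s)>0$, and $w_v(s)=h_+(s)$ if
$v\cdot T(s)<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that the functions $h_\pm$ for $v$ and $\tilde v$ differ by at most
$\delta$. At a zero of $v\cdot D$, we have $w_v-w_{\tilde v}\le\delta$.
Wherever $w_v-w_{\tilde v}>\delta$, the value $w_v$ is not at its lower endpoint
and $w_{\tilde v}$ is not at its upper endpoint, so the difference does not
increase. Hence it never exceeds $\delta$. By symmetry, this proves (1).

Let $\theta:=v\cdot T(s)>0$ and $u:=s-\theta/(2\max|\kappa|)$. Then
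$v\cdot T\ge\theta/2$ on $[u,s]$. Since $1\pm\mu'/2$ has a positive lower
bound, $h_+(s)-h_+(u)\ge c_0\theta^2$ for a constant $c_0>0$. Under the
assumption in (2), we get $w_v(u)\le h_+(u)<h_-(s)$, so $w_v(s)=h_-(s)$. The
case $\theta<0$ is symmetric.
\end{proof}

Let $v$ be generic. Near a zero of $v\cdot D$, the curve $c_v$ runs along the
boundary. If it jumps there from one edge to the other, we fill the gap with
the horizontal ruling. This gives a piecewise smooth knot isotopic to the
centerline, with height function $w_v$.

A maximal nondegenerate interval $J=[s,t]$ on which $w_v$ is constant is called
a {\it rest}, and its {\it chord} is $\ell_J:=|c_v(t)-c_v(s)|$. There are
finitely many rests in a period. Each starts on the boundary at a zero of
$v\cdot T$, and by Lemma \ref{lem:play}(2) contains no zero of $v\cdot D$.
The following Crofton-type identity is the main step.

\begin{proposition}\label{prop:crofton}
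The mean value over $v\in S^2$ of $\sum_J\ell_J^2$, where $J$ ranges over the
rests in a period, is $2\lambda/\pi$.
\end{proposition}

\begin{proof}
For fixed $s$, consider the vector field
$$
W:=(v\cdot D)T-(v\cdot T)D=(v\cdot B)T-(v\cdot T)B
$$
on $S^2$, and let $\partial_W$ denote differentiation along it. Writing
$(v\cdot T,v\cdot B)=\varrho(\cos\psi,\sin\psi)$, we have
$\partial_W=-\partial_\psi$. We abbreviate $y=y_v(s)$.

During a rest, \eqref{eq:Fs} and $w_v'=0$ give
$$
c_v'=\frac{1+y\mu'}{v\cdot D}\,W .
$$
Let $P=F(s_k,\pm\frac12)$ be the starting point of the rest. The zero $s_k$
depends smoothly on $v$, and $v\cdot F_s=0$ there. So the derivative of the
function $v\mapsto v\cdot F(s_k(v),\pm\frac12)$ along $W$ is $W\cdot P$. The
derivatives of two Lipschitz functions agree almost everywhere on the set where
the functions agree. Hence $\partial_Ww_v=W\cdot P$ for almost all $(v,s)$ with
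$s$ in a rest. Differentiating \eqref{eq:w}, we obtain
$W\cdot(c_v-P)=-(v\cdot D)\,\partial_Wy$, and therefore
$$
\frac{d}{ds}|c_v-P|^2=-2(1+y\mu')\,\partial_Wy=2\,\partial_\psi g,\qquad
g:=y+\frac{\mu'y^2}2 .
$$
Outside the rests $y=\pm\frac12$, so $\partial_\psi g=0$ almost everywhere
there. Thus, for almost every $v$,
\begin{equation}\label{eq:chords}
\sum_J\ell_J^2=2\int_0^\lambda\partial_\psi g\,ds .
\end{equation}

By Lemma \ref{lem:play}, the function $|\partial_\psi g|$ is at most a constant
times $|v\cdot D|^{-1}$, and it vanishes where $0<|v\cdot D|<c_0(v\cdot T)^2$.
So it is at most a constant times $|v\cdot D|^{-2/3}|v\cdot T|^{-2/3}$. This
function is integrable on $S^2$, uniformly in $s$, since $|T\times D|=1$ and $D$
is bounded. We may therefore apply Fubini's theorem to \eqref{eq:chords}.

Fix $s$ and a circle on which $v\cdot N$ is constant. The two zeros of
$v\cdot D$ divide it into two open half circles. On each of them $y$ is
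Lipschitz, and by Lemma \ref{lem:play}(2) it goes from $-\frac12$ to $\frac12$
as $\psi$ increases. So $g$ increases by $1$ on each half circle, and the mean
value of $\partial_\psi g$ is $1/\pi$. The assertion follows from
\eqref{eq:chords}.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $v$ be generic, and set $b:=b(\M)$. We call a rest {\it turning} if $w_v$
moves in opposite directions before and after it. Every change of direction of
$w_v$ occurs in this way, since $h_-<h_+$ at the zeros of $v\cdot T$. After an
arbitrarily small perturbation, the knot $c_v$ has exactly one local extremum of
the height for each turning rest. So there are at least $2b$ turning rests.

On a turning rest $J=[s,t]$, the value $w_v$ is one of $h_\pm$ at $s$ and the
other at $t$, while $v\cdot D$ keeps its sign. Hence $c_v(s)$ and $c_v(t)$ lie
on opposite edges. By \eqref{eq:Fs}, the two edge arcs between the rulings at
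$s$ and $t$ have total length $2|J|$, so one of them has length at most $|J|$.
That arc and the chord together join the two ends of one of these rulings.
Thus $\ell_J+|J|\ge1$, and
$$
\ell_J^2+|J|\ge\ell_J^2-\ell_J+1\ge\frac34 .
$$
Summing over the turning rests, we get $\sum_J\ell_J^2+\lambda\ge3b/2$. Taking
the mean over $v$ and using Proposition \ref{prop:crofton}, we conclude that
$(1+2/\pi)\lambda\ge3b/2$. This is the required inequality.
\end{proof}

\end{document}
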